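\documentclass[oribibl]{llncs}
\usepackage{amssymb,amsmath,bm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mo}{\bm{M}}
\newcommand{\mfm}{\mf(\mo)}
\newcommand{\dmin}{D_{\mathrm{min}}}
\newcommand{\dmind}{D_{\mathrm{min}}^{(d)}}
\newcommand{\bF}{\bar{F}}
\newcommand{\bG}{\bar{G}}
\newcommand{\com}{\enspace ,}
\newcommand{\per}{\enspace .}

\title{Minimum Divergence under Moment Constraints:\\
A Proof Based on Mass Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A bandit policy which stores only $d$ moments of each arm has to judge the arm
by the least favorable reward distribution having these moments.
For rewards in $[0,1]$, Honda and Takemura identified this distribution as the
unique solution of a system of moment equations with $\lceil d/2\rceil+1$ nodes.
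Their proof combines a duality theorem, a minimax theorem and the theory of
Tchebycheff systems.
We give a short proof which needs none of these.
A distribution with too many support points is improved by an explicit transfer
of mass, and at most one distribution with few support points has the given
moments.
Existence, optimality and uniqueness then follow together from compactness.
\end{abstract}

\section{Introduction}\label{sec_intro}
In the stochastic multiarmed bandit problem \cite{lai}, an inferior arm has to be
sampled until it can be told apart from a best one.
Let the reward distributions belong to the family $\mf$ of all distributions on
$[0,1]$.
By a result of Burnetas and Katehakis \cite{burnetas}, a consistent policy
spends asymptotically at least $(\log n)/\dmin(F,\mu)$ of the first $n$ rounds,
in expectation, on an inferior arm with distribution $F$.
Here $\mu$ is the best mean and
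\begin{equation}
\dmin(F,\mu)\equiv\inf_{G\in\mf:\,\E_G[X]\ge\mu}D(F\Vert G)\label{def_dmin}
\end{equation}
for the Kullback-Leibler divergence $D(\cdot\Vert\cdot)$.
The DMED policy of Honda and Takemura \cite{honda_colt} attains this bound, at
the cost of storing the whole empirical distribution of every arm.

To reduce this cost, the same authors introduced DMED-M \cite{honda_moment},
which keeps only the first $d$ empirical moments and replaces $\dmin$ by its
infimum over all distributions with these moments.
Their main result \cite[Theorem 3]{honda_moment} makes the infimum computable:
it is attained by a single discrete distribution $\bF$, which does not depend on
$\mu$ and is characterized by polynomial equations.
In classical terms, $\bF$ is the {\it upper principal representation} of the
moments, and the proof in \cite{honda_moment} reduces the claim to the
Markov-Krein theorem on such representations \cite{karlin,krein}.

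The purpose of this paper is to prove the result from first principles, by an
argument which is also shorter.
We never construct $\bF$.
Instead we ask what prevents a distribution $F$ from being optimal.
The coefficients of a divided difference on $d+2$ nodes alternate in sign and
annihilate the polynomials of degree at most $d$.
They therefore describe a transfer of mass which preserves $d$ moments.
To perform the transfer, $F$ needs mass only at {\it every other} node, while the
receiving nodes can be placed freely.
Hence an optimal $F$ has only about $d/2$ support points, and the exact count is
the one in the theorem.
Two such distributions together occupy at most $d+1$ points, so they coincide.

The rest of the paper proceeds as follows.
Notation is fixed in Sect.\,\ref{sec_pre}.
We state the theorem in Sect.\,\ref{sec_rep} and prove it in
Sect.\,\ref{sec_proofs}.
In Sect.\,\ref{sec_comp} we compare the argument with earlier ones and give the
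sources of its ingredients.
Sect.\,\ref{sec_conc} contains closing remarks.

\section{Preliminaries}\label{sec_pre}
We mostly keep the notation of \cite{honda_moment}.
The integral of $u$ against $F\in\mf$ is written $\E_F[u(X)]$, and $\delta(x)$ is
the unit mass at $x$.
We have $D(F\Vert G)=\E_F[\log(\rd F/\rd G)]$ if $F$ is absolutely continuous
with respect to $G$, and $D(F\Vert G)=\infty$ otherwise.

Fix an integer $d\ge1$ and a vector $\mo=(M_1,\cdots,M_d)$, and put $M_0=1$.
For $\mu\in[0,1]$ let
\begin{align*}
\mfm&\equiv\{F\in\mf:\E_F[X^m]=M_m\ (m=1,\cdots,d)\}\com\\
\dmind(\mo,\mu)&\equiv\inf_{F\in\mfm}\dmin(F,\mu)\per
\end{align*}
By Helly's selection theorem, $\mf$ is compact under weak convergence, and so is
its closed subset $\mfm$.
This is the only fact beyond calculus and basic integration which we use without
proof.

\section{Representation of $\dmind$}\label{sec_rep}
In this section we state the theorem and rephrase its equations as a condition on
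the support.
In an expression $\sum_i f_i\delta(x_i)$ we assume $x_i\in[0,1]$ and $f_i\ge0$;
zero weights are allowed.

\begin{theorem}[{\cite[Theorem 3]{honda_moment}}]\label{thm_main}
Assume that $\mfm$ is nonempty and let $l=\lceil d/2\rceil+1$.
\begin{itemize}
\item[\rm(i)] There is exactly one distribution $\bF=\sum_{i=1}^l f_i\delta(x_i)$
such that
\begin{equation}
\sum_{i=1}^l f_ix_i^m=M_m\ \ (m=0,\cdots,d),\qquad
\begin{cases}
x_1=0,\ x_l=1,&\mbox{\rm $d$ is odd},\\
x_l=1,&\mbox{\rm $d$ is even}.
\end{cases}\label{system}
\end{equation}
\item[\rm(ii)] $\dmind(\mo,\mu)=\dmin(\bF,\mu)$ for all $\mu\in[0,1]$.
\item[\rm(iii)] If $M_1<\mu<1$ then $\dmin(\bF,\mu)<\dmin(F,\mu)$ for all
$F\in\mfm\setminus\{\bF\}$.
Thus a distribution is optimal if and only if it is given by a solution of
\eqref{system}.
\end{itemize}
\end{theorem}

The range $M_1<\mu<1$ is not written in the statement in \cite{honda_moment}, but
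uniqueness for a fixed $\mu$ has to be understood in this range.
Indeed, for every $F\in\mfm$,
\begin{equation}
\dmin(F,\mu)=0\ \mbox{ if }\mu\le M_1\com\qquad
\dmin(F,\mu)=\infty\ \mbox{ if }M_1<\mu=1\com\label{trivial}
\end{equation}
since $G=F$ is feasible in \eqref{def_dmin} in the first case and only
$G=\delta(1)$ is feasible in the second.
For these $\mu$, all members of $\mfm$ are optimal.

To handle both parities at once, put
\[
k\equiv\lfloor d/2\rfloor\com\qquad
B\equiv\begin{cases}\{0,1\},&\mbox{$d$ is odd},\\ \{1\},&\mbox{$d$ is even},\end{cases}
\]
so that $k+|B|=l$ and $2k+|B|=d+1$.
We call $F\in\mf$ {\it sparse} if its support contains at most $k$ points outside
$B$.
The distributions given by \eqref{system} are precisely the sparse members of
$\mfm$.

\section{Proofs}\label{sec_proofs}
We first prove one lemma on sparse distributions and one on the others, and then
deduce Theorem \ref{thm_main}.

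\subsection{Two Lemmas}

\begin{lemma}\label{lem_unique}
$\mfm$ has at most one sparse member.
\end{lemma}
\begin{proof}
Two sparse members $F,G$ are supported in a common set $S$ with
$|S|\le 2k+|B|=d+1$.
By Lagrange interpolation, every function $u$ agrees on $S$ with a polynomial of
degree at most $d$.
Hence $\E_F[u(X)]=\E_G[u(X)]$ for all $u$, that is, $F=G$.
\qed
\end{proof}

Next we recall the mean value formula for divided differences.
For nodes $0\le y_0<\cdots<y_{d+1}\le1$ let
$c_j\equiv1/\prod_{i\ne j}(y_j-y_i)$, which has the sign $(-1)^{d+1-j}$.
For any $u\in C^{d+1}[0,1]$ there exists $\xi\in[0,1]$ such that
\begin{equation}
\sum_{j=0}^{d+1}c_ju(y_j)=\frac{u^{(d+1)}(\xi)}{(d+1)!}\per\label{divdiff}
\end{equation}
In fact, $u(x)-\sum_jc_ju(y_j)\prod_{i\ne j}(x-y_i)$ vanishes at the $d+2$ nodes,
so its $(d+1)$-th derivative has a zero $\xi$ by Rolle's theorem.

Let $\mathcal{H}$ be the set of $h\in C^{d+1}[0,1]$ with $h^{(d+1)}<0$ on $[0,1]$.

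\begin{lemma}\label{lem_transfer}
If $F\in\mfm$ is not sparse then there exists $F'\in\mfm$ such that
$F'(\{1\})>F(\{1\})$ and $\E_{F'}[h(X)]<\E_F[h(X)]$ for all $h\in\mathcal{H}$.
\end{lemma}

Since $F$ may have no atoms, we move the mass of a random sample and then take the
average.

\begin{proof}
Draw $k+1$ independent points from $F$ and let $\hat F$ be their empirical
distribution, so that $\E[\hat F]=F$.
Let $A$ be the event that these points are distinct and lie outside $B$.
It has positive probability, because $F$ has $k+1$ support points outside $B$ and
they have disjoint neighborhoods avoiding $B$.

On $A$, take as nodes the $k+1$ sample points, the $k$ midpoints of adjacent
sample points, and the points of $B$.
These are $2k+1+|B|=d+2$ distinct nodes $y_0<\cdots<y_{d+1}=1$.
The sample points are $y_d,y_{d-2},\cdots$, which are exactly the nodes with
$c_j<0$.
Each of them has mass $1/(k+1)$ under $\hat F$, and therefore
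\[
\hat F'\equiv\hat F+\epsilon\sum_{j=0}^{d+1}c_j\delta(y_j)\com\qquad
\epsilon\equiv\frac{1}{(k+1)\max_j|c_j|}\com
\]
is a nonnegative measure.
The weights $\epsilon c_j$ are bounded, and both they and the nodes are continuous
functions of the sample on $A$.
Outside $A$ let $\hat F'\equiv\hat F$.
Then $F'\equiv\E[\hat F']$ is a nonnegative measure, and for bounded measurable $u$,
\[
\int u\,\rd F'-\int u\,\rd F
=\E\Bigg[\bm{1}_A\,\epsilon\sum_{j=0}^{d+1}c_ju(y_j)\Bigg]\per
\]
By \eqref{divdiff}, the right-hand side is zero for $u=1,x,\cdots,x^d$, which shows
$F'\in\mfm$, and it is negative for $u\in\mathcal{H}$.
It is positive for the indicator function of $\{1\}$, since $y_{d+1}=1$ and
$c_{d+1}>0$.
\qed
\end{proof}

\subsection{A Proof of Theorem \ref{thm_main}}

\begin{proof}[of Theorem \ref{thm_main}]
Consider the functionals $F\mapsto-\E_F[h(X)]$ for $h\in\mathcal{H}$ and
$F\mapsto F(\{1\})=\inf_n\E_F[X^n]$.
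Each is upper-semicontinuous, so it has a maximizer in the compact set $\mfm$.
Every maximizer is sparse by Lemma \ref{lem_transfer}.
Hence, by Lemma \ref{lem_unique}, $\mfm$ has exactly one sparse member $\bF$, and
$\bF$ is the only maximizer of each functional.
This proves (i), and for all $F\in\mfm\setminus\{\bF\}$ it gives
\begin{equation}
\bF(\{1\})>F(\{1\})\com\qquad
\E_{\bF}[h(X)]<\E_F[h(X)]\quad(h\in\mathcal{H})\per\label{extremal}
\end{equation}

Part (ii) follows from (iii) and \eqref{trivial}.
To show (iii), let $M_1<\mu<1$ and $F\in\mfm\setminus\{\bF\}$.
The finite sum
\[
\varphi(\nu)\equiv\E_{\bF}\left[\frac{\mu-X}{1-(X-\mu)\nu}\right]\com\qquad
0\le\nu<\frac{1}{1-\mu}\com
\]
is continuous in $\nu$, and $\varphi(0)=\mu-M_1>0$.
It tends to $-\infty$ as $\nu\uparrow(1-\mu)^{-1}$, since $\bF(\{1\})>0$ by
\eqref{extremal} and the terms with $X<1$ stay bounded.
Fix a zero $\nu\in(0,(1-\mu)^{-1})$ of $\varphi$ and let
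$g(x)\equiv1-(x-\mu)\nu$, which is positive on $[0,1]$.
We finish the proof by checking the three inequalities in
\begin{equation}
\dmin(\bF,\mu)\le\E_{\bF}[\log g(X)]<\E_F[\log g(X)]\le\dmin(F,\mu)\per
\label{chain}
\end{equation}

For the first, define a measure $\bG$ by $\rd\bG=\rd\bF/g$.
Then $\int(\mu-x)\,\rd\bG=\varphi(\nu)=0$, and consequently
$\int\rd\bG=\int g\,\rd\bG=1$.
Thus $\bG$ is a distribution with mean $\mu$, and
$D(\bF\Vert\bG)=\E_{\bF}[\log g(X)]$.

The second is \eqref{extremal} with $h=\log g$, for which
$h^{(d+1)}=-d!\,(\nu/g)^{d+1}<0$.

For the third, take any $G\in\mf$ with $\E_G[X]\ge\mu$ and $D(F\Vert G)<\infty$, and
let $r=\rd F/\rd G$.
From $\log t\le t-1$ we obtain
\begin{align*}
\E_F[\log g(X)]-D(F\Vert G)
&\le\E_F\left[\frac{g(X)}{r(X)}\right]-1\\
&\le\E_G[g(X)]-1=(\mu-\E_G[X])\nu\le0\per
\end{align*}
This establishes \eqref{chain}.
\qed
\end{proof}

\section{Comparison with Earlier Proofs}\label{sec_comp}
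In this section we describe which steps have been removed and which ideas have been
borrowed.

The proof in \cite{honda_moment} starts from the duality theorem of
\cite{honda_colt}, which states for $\E_F[X]<\mu<1$ that
\begin{equation}
\dmin(F,\mu)=\max_{0\le\nu\le(1-\mu)^{-1}}\E_F[\log(1-(X-\mu)\nu)]\label{dual}
\end{equation}
(see \cite{shekhar} for a recent treatment).
It exchanges the optimizations over $F$ and $\nu$ by a minimax theorem, and shows by
a determinant computation that the logarithm extends the monomials to a Tchebycheff
system.
It quotes five results from \cite{karlin}, among them the existence, uniqueness and
extremality of principal representations, and it treats boundary and interior points
of the moment space separately.

Known results allow this to be shortened.
One can drop the minimax theorem by applying the Markov-Krein theorem, e.g.\ in the
form of \cite[Proposition 2]{pinelis}, for each $\nu$ in \eqref{dual}.
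The difficulty then lies in the quoted theorem.
For power moments, its usual direct proof goes through Gauss-Radau and Gauss-Lobatto
quadrature (see \cite{gautschi,krein}).
There one constructs orthogonal polynomials for $(1-x)\rd F$ or $x(1-x)\rd F$, with a
separate case when the inner product degenerates.
One shows that their zeros are real, simple and in the interval, that the resulting
rule is exact up to degree $d$, and that its weights are nonnegative.
This yields the existence of $\bF$.
Extremality takes a second argument, by Hermite interpolation with double nodes.

In Sect.\,\ref{sec_proofs}, Lemma \ref{lem_transfer} does the work of both the
construction and the extremality argument.
Its nodes are distinct and explicit, no moment equation is solved, and degenerate
moment vectors need no attention.
Because the same transfer also shows $\bF(\{1\})>0$, we do not need \eqref{dual}
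either, but only the two elementary outer bounds in \eqref{chain}.

The individual ingredients are not new.
The inequalities \eqref{extremal} are classical properties of the upper principal
representation \cite{karlin,krein}.
Formula \eqref{divdiff} and the interpolation argument in Lemma \ref{lem_unique} are
textbook material.
The function $g$ and the distribution $\bG$ come from \cite{honda_colt}, and the outer
bounds in \eqref{chain} are the easy parts of \eqref{dual}.
For $d=1$, our transfer is the familiar rounding of a reward to $\{0,1\}$ which
underlies Hoeffding's inequality \cite{hoeffding}.

The closest precedents of Lemma \ref{lem_transfer} known to us are the following.
Pr\'ekopa \cite{prekopa} uses signs of divided differences to describe the optimal
bases of moment problems on a finite grid, and our transfer is analogous to a pivot
in his linear program.
In the theory of optimal designs, Yang \cite{yang} and Yang and Stufken
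\cite{yang_stufken} improve a finitely supported measure by passing to interlacing
points with the same lower moments; Dette and Melas \cite{dette} relate Yang's result
to moment theory.
In that approach the new points have to solve nonlinear moment equations.
We ask only for some strict improvement, so midpoints suffice, and compactness with
Lemma \ref{lem_unique} does the rest.
Our contribution is this arrangement of the proof, which we have not seen elsewhere.

\section{Conclusion}\label{sec_conc}
We proved the representation of $\dmind$ on which DMED-M is based, for all $d\ge1$
and all feasible moment vectors, from Lagrange interpolation, Rolle's theorem and
compactness.
The argument also explains the form of the answer.
The optimal distribution has about $d/2$ atoms because a divided difference removes
mass from only half of its nodes.
The node $0$ is prescribed for odd $d$ because the leftmost coefficient is then
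positive.
Finally, $\bF$ does not depend on $\mu$ because the transfer does not.

\begin{thebibliography}{99}

\bibitem{lai}
Lai, T.L., Robbins, H.:
Asymptotically efficient adaptive allocation rules.
Advances in Applied Mathematics \textbf{6} (1985) 4--22

\bibitem{burnetas}
Burnetas, A.N., Katehakis, M.N.:
Optimal adaptive policies for sequential allocation problems.
Advances in Applied Mathematics \textbf{17} (1996) 122--142

\bibitem{honda_colt}
Honda, J., Takemura, A.:
An asymptotically optimal bandit algorithm for bounded support models.
In: Proceedings of COLT 2010, 67--79

\bibitem{honda_moment}
Honda, J., Takemura, A.:
Stochastic bandit based on empirical moments.
arXiv:1105.2879 (2011).
Conference version in: Proceedings of AISTATS 2012, PMLR \textbf{22}, 529--537.
Our references to statements and proofs are to the arXiv version

\bibitem{karlin}
Karlin, S., Studden, W.J.:
Tchebycheff Systems: With Applications in Analysis and Statistics.
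Interscience, New York (1966)

\bibitem{krein}
Krein, M.G., Nudelman, A.A.:
The Markov Moment Problem and Extremal Problems.
American Mathematical Society, Providence (1977)

\bibitem{shekhar}
Shekhar, S., Agrawal, S.:
Dual representation of minimum divergence under integral constraints.
arXiv:2603.21027 (2026)

\bibitem{pinelis}
Pinelis, I.:
Tchebycheff systems and extremal problems for generalized moments: a brief survey.
arXiv:1107.3493 (2011)

\bibitem{gautschi}
Gautschi, W.:
Orthogonal Polynomials: Computation and Approximation.
Oxford University Press, Oxford (2004)

\bibitem{hoeffding}
Hoeffding, W.:
Probability inequalities for sums of bounded random variables.
Journal of the American Statistical Association \textbf{58} (1963) 13--30

\bibitem{prekopa}
Pr\'ekopa, A.:
The discrete moment problem and linear programming.
Discrete Applied Mathematics \textbf{27} (1990) 235--254

\bibitem{yang}
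Yang, M.:
On the de la Garza phenomenon.
Annals of Statistics \textbf{38} (2010) 2499--2524

\bibitem{yang_stufken}
Yang, M., Stufken, J.:
Identifying locally optimal designs for nonlinear models: a simple extension with
profound consequences.
Annals of Statistics \textbf{40} (2012) 1665--1681

\bibitem{dette}
Dette, H., Melas, V.B.:
A note on the de la Garza phenomenon for locally optimal designs.
Annals of Statistics \textbf{39} (2011) 1266--1281

\end{thebibliography}

\end{document}
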